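\documentclass[11pt,a4paper]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{A Short Proof of the Bounds for Edge Guards in Plane Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A set of edges \emph{guards} a plane graph if every face has an endpoint of one of these edges on its boundary. We give short proofs of the two general upper bounds of Biniaz, Bose, Ooms, and Verdonschot (2018) for plane graphs with $n\ge 3$ vertices:
\begin{enumerate}
\item At most $\frac{3n}{8}$ edges are needed. The original proof rests on a discharging argument and a case analysis of eight configurations. We need neither: we construct two guard sets whose sizes add up to at most $\frac{3n}{4}$.
\item At most $\frac n3+\frac\alpha9$ edges are needed, where $\alpha$ counts the quadrilateral faces. The original proof compares nine guard sets obtained from the four-color theorem. We again use two guard sets, and avoid the four-color theorem.
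\end{enumerate}
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Chv\'atal's Art Gallery Theorem~\cite{Chvatal} states that $\frac n3$ guards can watch any polygon with $n$ vertices. Fisk~\cite{Fisk} proved it by exhibiting three guard sets of total size $n$ and keeping the smallest. We give an argument of the same kind for the variant in which edges guard the faces of a plane graph.

Let $G$ be a simple \emph{plane graph}, that is, a graph drawn in the plane without crossings, with $n\ge3$ vertices and at least one edge. An edge \emph{guards} a face if one of its endpoints lies on the boundary of that face. A \emph{guard set} is a set of edges that together guard all faces, the outer face included. The \emph{length} of a face is the total length of its boundary walks. A face is a \emph{quadrilateral} if its boundary edges form a $4$-cycle, and $\alpha$ denotes the number of such faces.

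A union of disjoint triangles shows that $\frac n3$ edges may be necessary. Everett and Rivera-Campo~\cite{Everett} proved with the four-color theorem that $\frac{2n}{5}$ edges always suffice. Bose, Kirkpatrick, and Li~\cite{BKL} obtained the bound $\frac n3+\alpha$ from a $2$-coloring, and Jungeblut and Ueckerdt~\cite{JU} showed that their method gives $\frac n3$ for quadrangulations. The best general bounds that we know of are $\frac{3n}{8}$ and $\frac n3+\frac\alpha9$, both due to Biniaz, Bose, Ooms, and Verdonschot~\cite{BBOV}. For the first, they strengthen a discharging theorem of Borodin~\cite{Borodin} to find one of eight configurations, and then show how to guard and remove each of them. They also give a plane graph that has no coloring of the type required in~\cite{BKL}.

We show that a single $2$-coloring nevertheless yields the $\frac{3n}{8}$ bound. As in~\cite{BKL}, we take a maximal matching among the monochromatic edges. If the matching is large, then one color class is cheap to cover with edges. If it is small, we complete it to a guard set. The new ideas are to choose the coloring so that the faces missed by the matching are \emph{edge-disjoint}, and to guard these faces with one edge for every four unmatched vertices. Table~\ref{tab:proofs} compares the proofs.

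\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|}
\hline
Bound & Proof in~\cite{BBOV} & This paper \\ \hline
$3n/8$ & discharging, eight configurations & two guard sets, (P) and (TB) \\ \hline
$n/3+\alpha/9$ & nine guard sets, four-color theorem & two guard sets, (E) \\ \hline
\end{tabular}
\caption{The ingredients of the old and new proofs.}
\label{tab:proofs}
\end{table}

Besides elementary facts about plane graphs, the $\frac{3n}{8}$ bound uses only two textbook results on matchings.
\begin{description}
\item[(P)] \emph{Petersen's theorem}~\cite{Petersen}. Every bridgeless cubic multigraph has a perfect matching.
\item[(TB)] \emph{The Tutte--Berge formula}~\cite{Berge}. If a graph $I$ has $q$ vertices and its largest matching has $\nu$ edges, then some vertex set $S$ satisfies $q-2\nu=\operatorname{odd}(I-S)-|S|$. Here $\operatorname{odd}$ counts the components with an odd number of vertices.
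\end{description}

If $G$ is a forest, then any one edge guards its only face and both bounds hold. Deleting isolated vertices does not affect the guard sets or $\alpha$. We therefore assume from now on that $G$ has a cycle and no isolated vertices. In particular, the boundary of every face contains a cycle. We do not assume that $G$ is connected.

\section{Guarding with a Color Class}
\label{sec:coloring}

Following~\cite{BKL}, we call a $2$-coloring of the vertices \emph{face-respecting} if both colors appear on the boundary of every face. An edge is \emph{monochromatic} if its endpoints have the same color. The two lemmas of this section are known, and we prove them for completeness. The first is the coloring argument of~\cite{BKL}, stated for multigraphs; see also Francis et al.~\cite{Francis}.

\begin{lemma}
\label{lem:coloring}
A loopless plane multigraph whose faces all have length at least $3$ has a face-respecting $2$-coloring.
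\end{lemma}
\begin{proof}
First add edges between components until the multigraph is connected. Suppose that some face has length at least $4$, and let $v_1,v_2,v_3,v_4$ be consecutive on its boundary walk. We cannot have both $v_1=v_3$ and $v_2=v_4$, since the two corresponding diagonals of the face would be closed curves that cross exactly once. So we can draw one of these diagonals without creating a loop. Repeating this gives a loopless multigraph $T$ whose faces are all triangles.

The dual of $T$ is cubic, and it is bridgeless because $T$ has no loops. By (P), there is a set $P$ of edges of $T$ that contains exactly one side of each triangular face. Deleting $P$ merges the triangles in pairs into faces of length $4$, so $T-P$ is bipartite. Color $T-P$ properly with two colors. Then every triangular face of $T$ has both colors, and every original face contains such a triangle.
\end{proof}

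The second lemma is the counting argument of~\cite{Everett,BKL}. It provides our first guard set.

\begin{lemma}
\label{lem:first}
If $M$ is a matching of monochromatic edges in a face-respecting $2$-coloring of $G$, then $G$ has a guard set of size at most $\frac{n-|M|}{2}$.
\end{lemma}
\begin{proof}
For each color, take the edges of $M$ of that color, together with one edge at each unmatched vertex of that color. This is a guard set, because the color appears on every face. The two sets have total size at most $|M|+(n-2|M|)=n-|M|$.
\end{proof}

\section{Guarding with a Matching}
\label{sec:matching}

Our second guard set extends the matching itself. To control the faces that the matching misses, we choose some of its edges before coloring.

\begin{lemma}
\label{lem:matching}
There are a face-respecting $2$-coloring of $G$ and a matching $M$ of monochromatic edges such that the faces not guarded by $M$ have no monochromatic edges and are pairwise edge-disjoint.
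\end{lemma}
\begin{proof}
Start with $M_0=\emptyset$. As long as some edge separates two distinct faces that both have length at least $4$ and are both unguarded by $M_0$, add this edge to $M_0$. An edge is added only while the faces on its two sides are unguarded. Hence $M_0$ is a matching, and every face has at most one edge of $M_0$ on its boundary. Faces of length $3$ have none.

Contract the edges of $M_0$, keeping parallel edges. No loop arises, since $G$ is simple and $M_0$ is a matching, and every face still has length at least $3$. Color the result by Lemma~\ref{lem:coloring} and undo the contractions. This gives a face-respecting $2$-coloring of $G$ in which the edges of $M_0$ are monochromatic. Extend $M_0$ to a maximal matching $M$ among the monochromatic edges.

A face not guarded by $M$ has no monochromatic edge, as we could add that edge to $M$. In particular, it has length at least $4$. If two such faces shared an edge, the construction of $M_0$ would not have stopped.
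\end{proof}

The next lemma lets us guard the remaining faces cheaply. The Tutte--Berge formula has been used for other hitting set bounds, for example by Henning and Yeo~\cite{HY}.

\begin{lemma}
\label{lem:hitting}
Let $F_1,\dots,F_q$ be subsets of a finite set $U$ such that, for every $k\ge1$, the union of any $k$ of them has at least $2k+2$ elements. Then some set of at most $\frac{|U|}{4}$ elements meets every $F_i$.
\end{lemma}
\begin{proof}
Let $I$ be the graph on $F_1,\dots,F_q$ in which two sets are adjacent if they intersect, and take a maximum matching of $I$, say with $\nu$ edges. Pick a common element of each matched pair and an element of each unmatched set. These at most $q-\nu$ elements meet every $F_i$.

Let $S$ be given by (TB), and let the components of $I-S$ have $k_1,\dots,k_r$ vertices. Sets in different components are disjoint, so $\sum_j(2k_j+2)\le|U|$. Therefore
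\[
q-\nu=\frac{q-|S|+\operatorname{odd}(I-S)}{2}\le\sum_{j=1}^{r}\frac{k_j+1}{2}\le\frac{|U|}{4}.\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:main}
At most $\frac{3n}{8}$ edges are needed to guard a plane graph with $n\ge3$ vertices.
\end{theorem}
\begin{proof}
Take the coloring and the matching $M$ of Lemma~\ref{lem:matching}, and let $U$ be the set of $n-2|M|$ unmatched vertices. For each face not guarded by $M$, choose a cycle on its boundary. These cycles have all their vertices in $U$, and they are edge-disjoint and properly $2$-colored. Thus any $k\ge1$ of them form a simple bipartite plane graph with at least $4k$ edges. If this graph has $s$ vertices, then Euler's formula gives $4k\le 2s-4$, that is, $s\ge2k+2$.

By Lemma~\ref{lem:hitting}, some set of at most $\frac{|U|}{4}$ vertices meets all the cycles. Adding to $M$ one edge at each of these vertices gives a guard set of size at most
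\[
|M|+\frac{n-2|M|}{4}=\frac n4+\frac{|M|}{2}.
\]
Lemma~\ref{lem:first} gives a guard set of size at most $\frac n2-\frac{|M|}{2}$. The two sizes add up to at most $\frac{3n}{4}$, so one of them is at most $\frac{3n}{8}$.
\end{proof}

\section{Few Quadrilaterals}
\label{sec:quadrilaterals}

When $\alpha$ is small, it is better to choose the coloring so that few faces are missed at all. For this we use a standard weighted form of Petersen's theorem.
\begin{description}
\item[(E)] For every set $D$ of edges of a bridgeless cubic multigraph, some perfect matching contains at most $\frac{|D|}{3}$ edges of $D$.
\end{description}
Indeed, Edmonds~\cite{Edmonds} proved that a nonnegative weighting of the edges is a convex combination of perfect matchings if the weights sum to $1$ at each vertex and to at least $1$ on the edges leaving each vertex set of odd size. In a bridgeless cubic multigraph, the number of edges leaving such a set is odd and is not $1$, so the constant weighting $\frac13$ qualifies. Averaging gives (E).

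The following proof subdivides faces in the manner of~\cite{BBOV}, but applies (E) in place of the four-color theorem.

\begin{lemma}
\label{lem:few}
There is a face-respecting $2$-coloring of $G$ in which at most $\frac\alpha3$ faces have no monochromatic edge.
\end{lemma}
\begin{proof}
We may assume that $G$ is connected. Otherwise, repeatedly identify two vertices of different components across a common face. This creates no cycles and preserves the boundary edges of each face. A face-respecting coloring of the resulting connected graph has an edge with both colors on every face, so it is also face-respecting for $G$, with the same monochromatic edges.

Consider each face whose boundary is bipartite. If it has at most four vertices, then it is a quadrilateral, and we draw one diagonal in it. Let $D$ be the set of these $\alpha$ diagonals. If it has at least five vertices, then three distinct ones lie on the same side of the bipartition, and we draw a triangle on them inside the face. Any two corners of this triangle are at even distance along the boundary walk. Hence all faces still have length at least $3$, and there are no loops.

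Now construct $T$, $P$, and the coloring as in the proof of Lemma~\ref{lem:coloring}, using (E) to ensure that $|P\cap D|\le\frac\alpha3$. Suppose that a face $f$ of $G$ has no monochromatic edge. Then its boundary is bipartite, with the two colors as its sides. We did not draw a triangle in $f$, since that triangle would be a face of $T$ with only one color. So $f$ is a quadrilateral, and its diagonal is monochromatic and therefore belongs to $P\cap D$.
\end{proof}

\begin{theorem}
\label{thm:alpha}
At most $\frac n3+\frac\alpha9$ edges are needed to guard a plane graph with $n\ge3$ vertices and $\alpha$ quadrilateral faces.
\end{theorem}
\begin{proof}
Color $G$ by Lemma~\ref{lem:few} and let $M$ be a maximal matching among the monochromatic edges. Then $M$ guards every face that has a monochromatic edge. Adding one edge for each other face gives a guard set of size at most $|M|+\frac\alpha3$. Together with Lemma~\ref{lem:first}, this shows that the smallest guard set has size at most
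\[
\frac23\cdot\frac{n-|M|}{2}+\frac13\left(|M|+\frac\alpha3\right)=\frac n3+\frac\alpha9.\qedhere
\]
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Both bounds come from the same trade-off. If a matching $M$ of monochromatic edges in a face-respecting $2$-coloring becomes a guard set after adding $\beta$ edges, then $\min\bigl\{\frac{n-|M|}{2},\,|M|+\beta\bigr\}$ edges suffice. One choice of coloring gives $\beta\le\frac{n-2|M|}{4}$, and another gives $\beta\le\frac\alpha3$. We have not revisited the separate result of~\cite{BBOV} on graphs whose quadrilaterals are far apart.

The two estimates in the proof of Theorem~\ref{thm:main} meet only at $|M|=\frac n4$, so this is the case that an improvement of the constant must address. Whether $\frac n3$ edges suffice for every plane graph remains, to our knowledge, open.

\begin{thebibliography}{99}

\bibitem{Berge}
C.~Berge.
Sur le couplage maximum d'un graphe.
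\emph{C. R. Acad. Sci. Paris}, 247:258--259, 1958.

\bibitem{BBOV}
A.~Biniaz, P.~Bose, A.~Ooms, and S.~Verdonschot.
Improved bounds for guarding plane graphs with edges.
In \emph{SWAT 2018}, LIPIcs 101, pages 14:1--14:12, 2018. arXiv:1804.07150.

\bibitem{Borodin}
O.~V. Borodin.
Structure of neighborhoods of edges in planar graphs and simultaneous coloring of vertices, edges and faces.
\emph{Math. Notes}, 53:483--489, 1993.

\bibitem{BKL}
P.~Bose, D.~Kirkpatrick, and Z.~Li.
Worst-case-optimal algorithms for guarding planar graphs and polyhedral surfaces.
\emph{Comput. Geom.}, 26:209--219, 2003.

\bibitem{Chvatal}
V.~Chv\'atal.
A combinatorial theorem in plane geometry.
\emph{J. Combin. Theory Ser. B}, 18:39--41, 1975.

\bibitem{Edmonds}
J.~Edmonds.
Maximum matching and a polyhedron with $0,1$-vertices.
\emph{J. Res. Nat. Bur. Standards Sect. B}, 69B:125--130, 1965.

\bibitem{Everett}
H.~Everett and E.~Rivera-Campo.
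Edge guarding polyhedral terrains.
\emph{Comput. Geom.}, 7:201--203, 1997.

\bibitem{Fisk}
S.~Fisk.
A short proof of Chv\'atal's watchman theorem.
\emph{J. Combin. Theory Ser. B}, 24:374, 1978.

\bibitem{Francis}
P.~Francis, A.~M. Illickan, L.~M. Jose, and D.~Rajendraprasad.
Face-hitting dominating sets in planar graphs.
arXiv:2403.02808, 2024.

\bibitem{HY}
M.~A. Henning and A.~Yeo.
Transversals in uniform linear hypergraphs.
arXiv:1802.01825, 2018.

\bibitem{JU}
P.~Jungeblut and T.~Ueckerdt.
Guarding quadrangulations and stacked triangulations with edges.
In \emph{WG 2020}. arXiv:2006.13722.

\bibitem{Petersen}
J.~Petersen.
Die Theorie der regul\"aren Graphs.
\emph{Acta Math.}, 15:193--220, 1891.

\end{thebibliography}

\end{document}
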